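# Unstable and galloping shock profiles in 2×2 relaxation systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhtayev, Yang and Zumbrun asked whether the shock profiles of 2×2 relaxation systems of Liu's type are always spectrally stable. We show that they are not. One explicit system has both smooth and discontinuous unstable profiles. Moreover, apart from one degenerate case, every profile of every such system can be destabilized by a uniformly small change of the relaxation time. In analytic families of smooth profiles, loss of stability always produces time-periodic ("galloping") shocks. These occur even for a relaxation of Burgers' equation with a convex dissipative entropy. We also prove stability at all amplitudes for a class of physical models.

## 1. The problem and the results

Consider the system
$$u_t+f(u,v)_x=0,\qquad v_t+g(u,v)_x=h(u,v),\tag{1}$$
written $U_t+F(U)_x=R(U)$, in the setting of Liu [L]:

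**(H)** The functions $f,g,h$ are smooth, $f_v\ne0$, $h_v<0$, and $dF$ has real eigenvalues $c_1<c_2$. The equilibria $h=0$ form a curve $v=v_*(u)$, and $f_*(u)=f(u,v_*(u))$ satisfies $f_*''\neq0$. On this curve the speed $c_*=f_u-f_vh_u/h_v$, which there equals $f_*'$, satisfies the subcharacteristic condition $c_1<c_*<c_2$.

A *profile* is a traveling wave $\bar U(x-st)$, with $\bar u$ monotone, that joins equilibria $U_\pm$ with $c_*(U_+)<s<c_*(U_-)$. We consider the two nondegenerate kinds.

- A *smooth* profile has $c_1<s<c_2$ on the closure of its orbit.
- A *discontinuous* profile is smooth and nonconstant for $x<0$, with $c_1<s<c_2$ on the closure of that part. At $x=0$ it jumps from a state $U_0$ to the constant $U_+$ by a Lax shock, so $c_2(U_+)<s$.

Put $A=dF(\bar U)-s$. A number $\lambda\ne0$ with $\Re\lambda\ge0$ is an *eigenvalue* if
$$\lambda W+(AW)_x=dR(\bar U)W\tag{2}$$
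has a nonzero solution decaying at $\pm\infty$. In the discontinuous case one also requires the jump $[AW]$ to be a multiple of $[\lambda\bar U-R(\bar U)]$. As in [SYZ], the profile is *stable* if it has no such eigenvalue. It is *unstable* if it has one with $\Re\lambda>0$.

### Previous work

Weak profiles are stable [L, PZ, MZ2]. At large amplitude, stability is known for particular models: the Jin–Xin model [MN], smooth waves of a quasilinear model [LW], and the Saint-Venant equations with Chézy friction [SYZ, FRYZ]. Spectral stability is the input to the nonlinear stability theorems of [MZ1, YZ].

Sukhtayev and Zumbrun [SZ] developed the argument of [SYZ] into a Sturm–Liouville theory, in which all unstable eigenvalues are real. They asked whether it applies to general systems (1). Both papers ask whether profiles of (1) are always stable, or whether "one can find examples of spectrally unstable smooth or discontinuous profiles for amplitudes sufficiently large." The scope of the Sturm–Liouville argument is raised again in [FRYZ].

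For viscous shocks, bifurcation to galloping waves has been proved under the assumption that eigenvalues cross the imaginary axis [TZ, SS]. Such crossings have been found numerically for a 3×3 viscous shock that is already unstable [BFZ], and numerical bifurcations are known for a 2×2 detonation model [KK]. I know of no earlier unstable profile under (H), and of no unconditional example of galloping relaxation shocks.

### New results

**Theorem 1 (an explicit counterexample).** *Let $f_*(u)=u^2/2+u^6/90$. The system*
$$u_t+v_x=0,\qquad v_t+(ue^v)_x=f_*(u)-v\tag{3}$$
*satisfies (H). It is strictly hyperbolic and genuinely nonlinear on all of $\mathbb R^2$. The inequalities $c_1<c_*<c_2$ hold on the whole set $\{v\ge f_*(u)\}$, which contains all its profiles.*

*Fix $\sigma\ge0$ with $\sigma\neq1$. For $m>0$ put $s=\sigma(90m)^{-1/6}$, and let $U_\pm$ be the equilibria on the line $v=m+su$, with $u_+<u_-$.*

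*(a) For all large $m$, a profile joins $U_-$ to $U_+$. It is smooth if $\sigma<1$ and discontinuous if $\sigma>1$. It is unstable, with eigenvalues*
$$\lambda=me^{-m}(\kappa_\pm+o(1)),$$
*where $\kappa_\pm\approx0.233\pm0.793i$ are the nonreal roots of $\kappa^3+\kappa^2+1$.*

*(b) For $\sigma=0$, a smooth profile exists for every $m>0$, and it is stable for $m\le2$.*

This answers both questions: the profiles are unstable, and their nonreal eigenvalues place them outside the theory of [SZ].

The next result shows that instability is not special to (3). Replacing $h$ by $h/\tau(u)$, with $\tau>0$, changes only the relaxation time. It preserves (H), the orbits of all profiles, and any dissipative entropy.

**Theorem 2 (universal destabilization).** *Take any system satisfying (H) and any profile, smooth or discontinuous. Suppose that $c_1+c_2\not\equiv2s$ on its smooth part. For all $N\in\mathbb N$ and $\delta\in(0,1)$ there is a smooth $\tau$ with the following properties:*

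- *$|\tau-1|<\delta$, and $\tau=1$ outside an interval of length $\delta$;*
- *for the source $h/\tau(u)$, the profile has $N$ distinct conjugate pairs of nonreal eigenvalues with $\Re\lambda>N$.*

**Theorem 3 (galloping).** *Let $f,g,h$ be real analytic. Let $\bar U^\varepsilon$, $\varepsilon_0\le\varepsilon\le\varepsilon_1$, be smooth profiles whose end states and speed $s(\varepsilon)$ are analytic in $\varepsilon$. Suppose that $\bar U^{\varepsilon_0}$ is stable and $\bar U^{\varepsilon_1}$ is unstable. Let $\varepsilon_*$ be the infimum of the unstable parameters.*

*Then $\bar U^{\varepsilon_*}$ has an eigenvalue $i\omega_*$ with $\omega_*>0$. There are $(\omega_j,\varepsilon^j)\to(\omega_*,\varepsilon_*)$ and $C^1$ solutions $U_j(x-s(\varepsilon^j)t,\ \omega_jt)$ of (1) that are $2\pi$-periodic and nonconstant in the second argument. For some $\alpha>0$,*
$$\sup_{x,\theta}e^{\alpha|x|}\,|U_j(x,\theta)-\bar U^{\varepsilon^j}(x)|\to0.$$

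No simplicity, transversality or nonresonance is assumed.

**Corollary 4.** *Galloping shocks bifurcate from a standing shock of (3). There is also a polynomial $\tau$, positive on $[-1,1]$, for which the following holds. The system*
$$u_t+v_x=0,\qquad v_t+u_x=(u^2/2-v)/\tau(u),\qquad |u|<1,\tag{4}$$
*has a strictly convex dissipative entropy. Its profiles with $u_\pm=\frac12\mp\varepsilon$ are stable for small $\varepsilon$. They first become unstable at some $\varepsilon_*<\frac14$, where galloping shocks bifurcate.*

Barker, Freistühler and Zumbrun [BFZ] ask whether, for a viscous system with convex entropy, the first instability at increasing amplitude can be invisible to inviscid theory. Corollary 4 settles the relaxation analogue. I do not treat the viscous question, or the stability of the periodic waves.

To state the positive result, set
$$q=f-su,\qquad a=(c_2-s)(s-c_1),\qquad b=c_1+c_2-2s,\qquad k=f_vh.$$
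Use $(u,q)$ as coordinates, and let a prime denote $\partial_u$ at fixed $q$. Define
$$d=-ak_q+\tfrac12bk'+k(a_q-\tfrac12b'),\qquad \gamma=\frac{df(U_0)[U]-[f]}{[u]}-\frac{b(U_0)}2 .$$

**Theorem 5 (stability at all amplitudes).** *A profile with subcharacteristic end states is stable in each of the following cases.*

*(a) $d\ge0$ on its smooth part, and $\gamma\ge0$ if it is discontinuous.*

*(b) The system is*
$$\rho_t+(\rho V)_x=0,\qquad(\rho V)_t+(\rho V^2+P(\rho))_x=\rho S(\rho,V),\tag{5}$$
*with $P'>0>S_V$, and $\rho|S_\rho|\le\sqrt{P'}\,|S_V|$ on the smooth part.*

*(c) The system is (5) with $P=p_0\rho^2$ and $S=1-(V/\rho^\beta)^n$, where $V,p_0,n>0$ and $0<\beta\le1$.*

For Payne–Whitham models, where $S$ is a constant multiple of $V_*(\rho)-V$, the inequality in (b) is just the subcharacteristic condition. Case (c) contains the theorem of [SYZ] ($\beta=\frac12$) and also covers Manning friction ($\beta=\frac23$).

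## 2. Reduction to a scalar equation

The reduction follows [SYZ], but we use $u$ as the independent variable. The subcharacteristic condition is needed only at $U_\pm$.

Work in the frame moving with speed $s$, and let $T=\partial(u,q)/\partial(u,v)$. The matrix $T(dF-s)T^{-1}$ has first row $(0,1)$, trace $b$ and determinant $-a$. Near the smooth part, (1) therefore reads
$$u_t+q_x=0,\qquad a^{-1}(q_t+bq_x)+u_x=k/a .$$
On the profile, $q$ is constant and $\bar u_x=k/a$.

The substitution $u\to-u$ does not change $d$ or $\gamma$, so we may assume that $\bar u$ decreases. The smooth part is then parametrized by $u\in I=(u_0,u_-)$, where $u_0=u_+$ for a smooth profile. On $I$ we have $a>0>k$.

For $\lambda\neq0$, the first linearized equation says that $TW=(\phi_x,-\lambda\phi)$ for some function $\phi$. Since $\partial_x=(k/a)\partial_u$, the second becomes
$$k^2\phi''=\lambda bk\,\phi'+\big(\lambda(a_qk-ak_q)+\lambda^2a\big)\phi .\tag{6}$$

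**End states.** At $U_\pm$ put $r=-h_v>0$. There $k=0$, $k_q=-r$ and $k'=r(c_*-s)\ne0$. Write $\zeta_i=\lambda+\mu(c_i-s)$. The modes $e^{\mu x}$ of the limiting form of (2) satisfy $\zeta_1\zeta_2+r(\lambda+\mu(c_*-s))=0$. By the subcharacteristic condition, this can be written
$$\zeta_1\zeta_2+r_1\zeta_2+r_2\zeta_1=0,\qquad r_1,r_2>0.\tag{7}$$

Suppose that $\Re\lambda\ge0$ and $\mu\in i\mathbb R$. If one $\zeta_i$ vanishes then both do, and $\lambda=0$. Otherwise $1+r_1/\zeta_1+r_2/\zeta_2=0$, which is impossible because $\Re\zeta_i\ge0$. So for $\lambda\ne0$ no root is imaginary, and we can count roots by letting $\lambda\to+\infty$.

If $c_1<s<c_2$, there is one root in each open half-plane. If $c_2<s$, both have positive real part. In particular, $W=0$ for $x>0$ in the discontinuous case.

An equilibrium endpoint of $I$ is a regular singular point of (6). Its exponents $\nu,\tilde\nu$ are the numbers $a\mu/k'$, so
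$$\nu+\tilde\nu=1+\frac{\lambda b}{k'},\qquad \nu\tilde\nu=-\frac{a\lambda(r+\lambda)}{k'^2},\qquad \Re\nu>0>\Re\tilde\nu .\tag{8}$$
At $\lambda=0$ they become $\nu=1$ and $\tilde\nu=0$.

The decaying solutions of (2) correspond to the multiples of the solution $\phi_\pm\sim|u-u_\pm|^{\nu}$, which satisfies $(u-u_\pm)\phi_\pm'/\phi_\pm\to\nu$. By standard ODE theory, $\phi_\pm$ is analytic in $\lambda$ near the closed right half-plane and depends continuously on the coefficients. If the coefficients are analytic in $u$ and a parameter, then $\phi_\pm$ is jointly analytic in $\lambda$ and that parameter. Indeed, the Frobenius recursion is nonsingular because $\Re(\nu-\tilde\nu)>0$.

**The subshock.** Put $j=df(U_0)[U]-[f]$ and $\ell=u_0-u_+$. Applying $T(U_0)$ to the jump condition shows that $(-\lambda\phi,\ k\phi'-\lambda b\phi)$ is a multiple of $(\lambda[u],\ \lambda j+k)$. Equivalently,
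$$\phi'=\Big(\frac1\ell+\lambda\frac{b/2-\gamma}{k}\Big)\phi\qquad\text{at }u_0.\tag{9}$$
In the discontinuous case, let $\phi_+$ solve (6) and (9) with $\phi_+(u_0)=\ell$.

In both cases, **the eigenvalues are the zeros of the Wronskian $D(\lambda)$ of $\phi_+$ and $\phi_-$**, evaluated at the midpoint of $I$. At $\lambda=0$ we have $\phi_\pm=|u-u_\pm|$, so
$$D(0)\ne0.\tag{10}$$

## 3. Proof of Theorem 5

**(a)** We use the energy argument of [SYZ, SZ]. Let $\phi$ be an eigenfunction, and put $w=\phi\exp(-\frac\lambda2\int b/k\,du)$. Then
$$k^2w''=\big(\lambda d+\lambda^2(a+b^2/4)\big)w,$$
and (9) becomes $w'=(1/\ell+\lambda\gamma/|k|)w$.

At an equilibrium endpoint, $w$ has exponent $\frac12+\frac12(\nu-\tilde\nu)$, whose real part exceeds $\frac12$. We may therefore integrate by parts:
$$\Big(\int_I|w'|^2+\frac{|w(u_0)|^2}{\ell}\Big)+\lambda\Big(\int_I\frac{d|w|^2}{k^2}+\frac{\gamma|w(u_0)|^2}{|k(u_0)|}\Big)+\lambda^2\int_I\frac{(a+b^2/4)|w|^2}{k^2}=0.$$
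The terms at $u_0$ are absent for a smooth profile.

At $u_-$ we have
$$2d=r\big(a+(c_*-s)^2+(c_2-c_*)(c_*-c_1)\big)>0 .$$
So all three coefficients of this quadratic in $\lambda$ are positive, which contradicts $\Re\lambda\ge0$.

**(b)** Here $q=\rho(V-s)$, $a=P'-q^2/\rho^2$, $b=2q/\rho$ and $k=\rho S$. Substitution gives
$$d=-P'S_V+qS_\rho,\qquad\gamma=-q/\rho_0 .$$
Since $a>0$, we have $|q|<\rho\sqrt{P'}$, and hence $d\ge0$. At a subshock, $c_2(U_+)<s$ gives $q<0$, and hence $\gamma>0$.

**(c)** At equilibrium $c_*=(1+\beta)V$. Thus $V_+<s/(1+\beta)$, $q<0$ and $\rho_+<\rho_-$. Also $V$ increases with $\rho$ along the profile. By the formulas in (b), it suffices to show that
$$\Theta:=\beta V(s-V)/P'\le1.$$

Where $V\le s/(1+\beta)$, we have $\Theta\le(s-V)^2/P'<1$. Along the profile, $\Theta$ is a constant multiple of $V(s-V)^2$, which decreases for $s/3\le V<s$. This settles smooth profiles, and leaves only the state $U_0$ to check for discontinuous ones.

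Put $y=\rho_+/\rho_0<1$. The jump relations give
$$(s-V_0)^2=\tfrac12y(1+y)P'(\rho_0),\qquad V_0-V_+=(s-V_0)(1-y)/y.$$
The subcharacteristic condition at $U_+$ gives $\beta V_+<\sqrt{yP'(\rho_0)}$. Hence $\Theta(U_0)<y+\frac\beta2(1-y^2)\le1$. ∎

## 4. Proof of Theorem 1

**Structure.** The characteristic speeds solve $c^2-ue^vc-e^v=0$, so $c_1<0<c_2$. The eigenvectors are $(1,c_i)$, and differentiation gives $(1,c_i)\cdot\nabla c_i=c_i^2>0$.

We have $c_*=f_*'=u(1+u^4/15)$. If $v\ge f_*(u)$, then $e^v\ge e^{u^2/2}\ge1+u^4/15$. Therefore
$$(c_2-c_*)(c_*-c_1)=e^v(1+uf_*')-f_*'^2\ge e^v>0.$$
Profiles lie on chords of the graph of the convex function $f_*$, so they lie in this set.

**Profiles.** On the line $v=m+su$,
$$k=f_*-su-m,\qquad a=e^{m+su}(1+su)-s^2,\qquad b=ue^{m+su}-2s.$$
Also $k_q=-1$ and $a_q=b'$. Strict convexity of $f_*$ gives the Lax inequalities at $U_\pm$.

If $\sigma=0$, then $a=e^m>0$ and $d=e^m\big(1+\frac12(uf_*'+f_*-m)\big)$. Theorem 5(a) now gives part (b).

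Let $m\to\infty$ and put $L=(90m)^{1/6}$. Then $u_\pm/L\to\mp1$. If $\sigma<1$, then $a>0$ on $[u_+,u_-]$, so there is a smooth profile.

Suppose that $\sigma>1$. As a function of $y=u/L$ along the line, $(g-sv)/(Le^m)$ converges in $C^1_{\rm loc}$ to $ye^{\sigma y}$. This function decreases up to $y=-1/\sigma$, increases afterwards, and vanishes at $0$. So there is a state $U_0$ satisfying the jump relations with $U_+$, with $u_0/L\to y_0\in(-1/\sigma,0)$. We have $a>0$ on $[u_0,u_-]$. At $u_+$ both $a$ and $b$ are negative, so $c_2(U_+)<s$. This gives a discontinuous profile.

**A Riccati equation.** Put $\lambda=me^{-m}\kappa$, with $\kappa$ in a compact subset of $\{\Re\kappa>0\}$. Define
$$\hat a=e^{-m}a,\qquad\hat b=e^{-m}b,\qquad\hat k=-k/m.$$
Equation (6) reads $k^2\phi''=\lambda k(b\phi)'+\lambda(1+\lambda)a\phi$. Hence $Y=k'+\lambda b-k\phi'/\phi$ satisfies
$$\hat k\,Y'=\hat kf_*''+\kappa(1+\lambda)\hat a+\Big(\kappa\hat b+\frac{k'}m\Big)Y-\frac{Y^2}m .\tag{11}$$

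The following bounds hold on $I$, uniformly for large $m$:
$$0<\hat k\le2,\qquad|\hat a|\le C,\qquad u^6\le180m.$$
For $|u|\ge1$ we also have $\hat b/u\ge c_0>0$ and $k'/u>0$. On bounded sets, (11) converges to the linear equation
$$Y'=f_*''+\kappa+\kappa uY.\tag{12}$$

Let $Y_+$ (for $u\le0$) and $Y_-$ (for $u\geq0$) be the solutions given by $\phi_+$ and $\phi_-$. We claim that there is $\varrho$, independent of $m$, such that
$$|Y_\pm(u)|<u^6\qquad\text{for }|u|\ge\varrho.\tag{13}$$

First consider the ends of $I$. At an equilibrium endpoint, $Y\to k'\tilde\nu$. By (8), $\Re\nu\ge(b/k')\Re\lambda>0$, so
$$|k'\tilde\nu|=\frac{a|\lambda||1+\lambda|}{|k'\nu|}\le\frac{a|\lambda||1+\lambda|}{|b|\,\Re\lambda}=O(1/L).$$
At a subshock, (9) gives $Y=k'-k/\ell=O(L^5)$, while $u_0^6\sim y_0^6L^6$. So (13) holds near both ends.

At any point where $|Y|=u^6$ and $|u|\ge1$, equation (11) gives, for some $c_0'>0$,
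$$\hat k\,\operatorname{sgn}(u)\,\big(|Y|-u^6\big)'\ge c_0'|u|^7-Cu^6.$$
This is positive for $|u|\ge\varrho$ if $\varrho$ is large. Moving inward from either end, $|Y|-u^6$ therefore cannot reach zero while $|u|\ge\varrho$. This proves (13).

**The limit.** By (13) and the convergence of (11) to a linear equation, $Y_\pm$ extend to $u=0$ for large $m$, with locally uniform bounds. Any subsequential limit solves (12) on a half-line and grows at most polynomially. Since $\Re\kappa>0$, there is only one such solution. Hence
$$Y_\pm(u)\to e^{\kappa u^2/2}\int_{\mp\infty}^u(f_*''(t)+\kappa)e^{-\kappa t^2/2}\,dt .$$
As $f_*''=1+u^4/3$, we obtain
$$Y_+(0)-Y_-(0)\to\sqrt{2\pi/\kappa}\;\big(\kappa+1+\kappa^{-2}\big).$$
The left side is analytic in $\kappa$ and locally bounded, so the convergence is locally uniform. Its zeros give eigenvalues.

The cubic $\kappa^3+\kappa^2+1$ has a real root below $-1$ and no positive root, and its roots sum to $-1$. The other two roots are therefore a conjugate pair with positive real part. Hurwitz's theorem gives part (a). ∎

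## 5. Proof of Theorem 2

Replacing $h$ by $h/\tau(u)$ replaces $\lambda$ by $\lambda\tau(u)$ in (6). We use $\tau$ as a control that steers $\phi_+$ onto $\phi_-$.

We need the Chow–Rashevskii theorem in the following standard form [J, Chs. 2–3]. Suppose a family of complete vector fields on a connected manifold generates a Lie algebra that spans every tangent space. Then, for any points $P,P'$, some composition of their flows
$$t\mapsto\Phi^{(n)}_{t_n}\circ\dots\circ\Phi^{(1)}_{t_1}(P)$$
takes the value $P'$ at a point $t^0$ where it is a submersion.

**The model system.** Choose $u_1\in I$ with $b(u_1)\ne0$. Let $B=b/k\neq0$ and $M=a/k^2>0$, both evaluated at $u_1$. Set
$$u=u_1+\varepsilon y,\qquad\lambda_n=(in+\sqrt\varepsilon)/\varepsilon\quad(1\le n\le N).$$
For a solution $\phi$ with $\lambda=\lambda_n$, put $\xi_n=\varepsilon\phi'/\phi\in\mathbb{CP}^1$. As $\varepsilon\to0$, uniformly for bounded $y$ and $\tau$, the equation for $\xi=(\xi_n)\in\mathcal M=(\mathbb{CP}^1)^N$ converges to
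$$\frac{d\xi_n}{dy}=-\xi_n^2+inB\tau\,\xi_n-n^2M\tau^2 .\tag{14}$$
Write this vector field as $X_0+\tau X_1+\tau^2X_2$.

For constant $\tau$, the linear equation underlying (14) has exponents $\frac12in\tau(B\pm\sqrt{B^2+4M})$. So the flow has period $\Pi/\tau$, where $\Pi=2\pi/\sqrt{B^2+4M}$.

Fix three distinct rational values of $\tau$ in $(1-\delta,1+\delta)$. On $\mathcal M\times\mathbb R/\Pi\mathbb Z$, the three fields $\partial_y+X_0+\tau X_1+\tau^2X_2$ have periodic flows. Their real span contains $\partial_y+X_0$, $X_1$ and $X_2$. For a real polynomial $p$ with $p(0)=0$,
$$p(\operatorname{ad}X_1)X_2=-M\sum_n n^2p(-inB)\,\partial_{\xi_n},\qquad p(\operatorname{ad}X_1)(\partial_y+X_0)=-\sum_np(inB)\,\xi_n^2\partial_{\xi_n}.$$
Since $B\ne0$, the values $p(inB)$, $1\le n\le N$, can be arbitrary complex numbers. The real Lie algebra thus contains all complex multiples of each $\partial_{\xi_n}$ and each $\xi_n^2\partial_{\xi_n}$. It then also contains $\partial_y$, so it spans every tangent space.

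**Steering.** Let $P^\pm_\varepsilon\in\mathcal M$ be the values of $\xi$ at $y=0$ given by $\phi_\pm$ for the original system, with $\tau\equiv1$. By compactness, $P_\varepsilon^\pm\to P^\pm$ along a sequence $\varepsilon\to0$.

Apply the Chow–Rashevskii theorem to $(P^+,0)$ and $(P^-,0)$. Since the flows are periodic, we may take all $t_i^0>0$. Each $t$ near $t^0$ then defines a step function $\tau_t(y)$ on $[0,\sum t_i]$, which we extend by $1$.

Fix a multiple $y_1$ of $\Pi$ with $y_1>\sum t_i^0$. Let $E(t)$ be the value at $y_1$ of the solution of (14) with control $\tau_t$ and initial value $P^+$. If $\Psi$ denotes the flow for $\tau=1$, then $E$ is the composition of the map above with the submersion $(\xi,y)\mapsto\Psi_{-y}\xi$. Hence $E(t^0)=P^-$, and $E$ is a submersion at $t^0$.

Now mollify $\tau_t$ with a nonnegative kernel supported in $[0,\varepsilon]$. Define $E_\varepsilon(t)$ in the same way, using the mollified control, the exact equation and the initial value $P_\varepsilon^+$. The maps $E_\varepsilon$ are continuous and converge to $E$ uniformly near $t^0$.

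The value $Q_\varepsilon$ of $\xi$ at $y_1$ given by the original $\phi_-$ tends to $\Psi_{y_1}P^-=P^-$. Restrict to a slice through $t^0$ on which $E$ is a local diffeomorphism. Brouwer's theorem then gives $t$ with $E_\varepsilon(t)=Q_\varepsilon$, for all small $\varepsilon$ in our sequence.

The corresponding $\tau$ equals $1$ outside $[u_1,u_1+\varepsilon y_1]$. It therefore leaves $\phi_+$ unchanged below this interval and $\phi_-$ unchanged above it. So $\phi_+$ and $\phi_-$ are proportional for every $\lambda_n$. Finally, $\Re\lambda_n=\varepsilon^{-1/2}\to\infty$. ∎

**Remark.** The hypothesis $b\not\equiv0$ cannot be dropped. Smooth standing profiles with $F=(v,p(u))$ have $b\equiv0$ and $d=-ah_v>0$, so they are stable for every $\tau$.

## 6. Proof of Theorem 3

The difficulty is the loss of a derivative in the quasilinear term. We handle it with a damping estimate in the spirit of [MZ1]. The final topological argument follows ideas of [CMY, I].

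### Step 1. A damping estimate

Normalize the profiles by $\bar u^\varepsilon(0)=(u_++u_-)/2$. The closure of an orbit is a compact arc in a level set of $q$. It is transverse to both eigenvector fields, since $c_i\neq s$. Prolong the arc slightly, and extend $u$ from it as a constant along each family of integral curves. This gives Riemann invariants $p=(p_1,p_2)$ that are coordinates near the arc.

In the moving frame, (1) becomes
$$p_x+\Lambda(p)p_t=G(p),\qquad\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2),\quad\Lambda_i=(c_i-s)^{-1}.$$
For any function $p(x,t)$ we have the identity
$$dq(p)\big(p_x+\Lambda(p)p_t-G(p)\big)=q_x+u_t.\tag{15}$$

The linearization is $\mathcal L(\lambda)=\partial_x+\lambda\Lambda(\bar p)-K(x)$, where $K=dG(\bar p)$. Comparing its characteristic polynomial with (7) gives $K_{ii}=-r_i\Lambda_i$ at $x=\pm\infty$.

Let $\|P\|=\|e^{\alpha|x|}P\|_{L^2}$, with $\alpha\ge0$ small. Choose smooth functions $\alpha_i(x)$, equal to $\alpha\operatorname{sgn}x$ for large $|x|$, such that $\operatorname{sgn}(\Lambda_i)(\alpha_i+K_{ii})$ is bounded above by a negative constant. Put
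$$\Gamma=\operatorname{diag}\Big(\operatorname{sgn}(\Lambda_i)\exp\big(2\textstyle\int_0^x\alpha_i\big)\Big).$$
For $\Re\lambda\ge0$, locally uniformly in $\varepsilon$, we claim that
$$c_0\|P\|^2\le\Re(\Gamma\mathcal L(\lambda)P,P)_{L^2}+\frac{C}{1+|\lambda|}\|P\|\big(\|P\|+\|\mathcal L(\lambda)P\|\big).\tag{16}$$

The diagonal part of $\mathcal L$ contributes at least a positive multiple of $(1+\Re\lambda)\|P\|^2$ to the inner product. The remainder is $\Re\int\chi P_1\overline{P_2}$, where $|\chi|+|\chi_x|\le Ce^{2\alpha|x|}$. This proves (16) if $\Re\lambda$ is large or $|\lambda|$ is bounded. In the remaining case, integrate the remainder by parts using
$$(P_1\overline{P_2})_x=-i\,\Im\lambda\,(\Lambda_1-\Lambda_2)P_1\overline{P_2}+O\big(|P|(|P|+|\mathcal LP|)\big).$$

Taking $\alpha=0$ in (16) shows that the eigenvalues are bounded uniformly in $\varepsilon$.

### Step 2. The crossing is isolated

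By (10) and Step 1, stability and instability are both open conditions. So $\varepsilon_0<\varepsilon_*<\varepsilon_1$, and no profile with $\varepsilon\le\varepsilon_*$ is unstable. The set
$$Z=\{(\omega,\varepsilon)\in\mathbb R\times[\varepsilon_0,\varepsilon_1]:D(i\omega,\varepsilon)=0\}$$
is compact. We claim that it has no accumulation point with $\varepsilon\le\varepsilon_*$.

Otherwise, choose one with the least parameter value $\varepsilon'$, noting that $\varepsilon'>\varepsilon_0$. Near it, the zeros of $D$ form finitely many Puiseux branches $\lambda=\lambda(t)$, $\varepsilon=\varepsilon'+t^n$, with $\lambda(t)$ holomorphic. On some branch, $\Re\lambda(t)$ has zeros accumulating at $t=0$ along a ray where $t^n$ is real. It therefore vanishes identically on that ray.

By minimality of $\varepsilon'$, we have $t^n>0$ on the ray, so we may take it to be $t>0$. Schwarz reflection gives $\lambda(\bar t)=-\overline{\lambda(t)}$. When $t^n<0$, neither $\lambda(t)$ nor $\lambda(\bar t)$ has positive real part, so both are imaginary. This contradicts minimality and proves the claim.

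Along some sequence $\varepsilon\downarrow\varepsilon_*$, unstable eigenvalues converge to a point $i\omega_*$. By (10) and conjugation we may take $\omega_*>0$. The set
$$J=\{n\ge1:D(in\omega_*,\varepsilon_*)=0\}$$
is finite and contains $1$.

### Step 3. The linear periodic problem

For $\lambda\in i\mathbb R$, the decaying roots of (7) have real parts bounded away from zero. This follows from Section 2 for bounded $\lambda$, including $\lambda=0$, and from $\mu=-\lambda\Lambda_i+K_{ii}+o(1)$ for large $\lambda$.

Fix a small $\alpha>0$. After conjugation by the weight, both limiting matrices have one eigenvalue in each open half-plane. Hence $\mathcal L(\lambda)$ is Fredholm of index zero from weighted $H^1$ to weighted $L^2$ [P]. Its kernel is one-dimensional if $\lambda=0$ or $D(\lambda)=0$, and is trivial otherwise. By (16), its inverse is uniformly bounded in the norm $\|\cdot\|$ for large imaginary $\lambda$. By (15), the range of $\mathcal L(0)$ is the set of $H$ with $\int dq(\bar p)H\,dx=0$.

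For $n\in J\cup\{0\}$ and $\varepsilon=\varepsilon_*$, choose $\chi_n\in C_c^\infty$ outside the range of $\mathcal L(in\omega_*)$. Choose also a bounded functional $l_n$ that does not vanish on its kernel. Take both real for $n=0$. The map
$$(P,e)\mapsto(\mathcal L(\lambda)P+e\chi_n,\ l_nP)$$
is invertible for $(\lambda,\varepsilon)$ near $(in\omega_*,\varepsilon_*)$.

For $n\in J$, let $\Delta_n(\lambda,\varepsilon)$ be the $e$-component of the preimage of $(0,1)$. This function is continuous, is holomorphic in $\lambda$, and vanishes exactly where $D$ does.

For real functions $P(x,\theta)=\sum P_n(x)e^{in\theta}$, define
$$\|P\|_j=\|e^{\alpha|x|}P\|_{L^2_xH^j_\theta},\qquad|P|_\infty=\|P\|_{L^\infty_xH^2_\theta}.$$
Put $\mathbb L=\partial_x+\omega\Lambda(\bar p)\partial_\theta-K$, with $(\omega,\varepsilon)$ near $(\omega_*,\varepsilon_*)$. Given $z\in\mathbb C^J$, consider the following problem for $(P,e)$:
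$$\mathbb LP+\mathsf AP_\theta+e_0\chi_0+2\Re\sum_{n\in J}e_n\chi_ne^{in\theta}=H,\qquad l_0P_0=0,\quad l_nP_n=z_n.\tag{17}$$
Here $\mathsf A(x,\theta)$ is real and diagonal, with $|\mathsf A|_\infty\le\delta$.

**Claim.** If $\delta$ is small and $\|H\|_2<\infty$, then (17) has a unique solution with $\|P\|_2<\infty$. It satisfies
$$\|P\|_j+|e|\le C(\|H\|_j+|z|)\quad(j=1,2),\qquad|P|_\infty\le C(\|H\|_2+|z|).\tag{18}$$

*Proof.* We first derive the estimates. For $\mathsf A=0$, the problem is uniformly invertible mode by mode. Treating $\mathsf AP_\theta$ as a source therefore gives
$$\|P\|_{j-1}+\|\mathbb LP\|_{j-1}+|e|\le C(\|H\|_j+|z|+\delta\|P\|_j).$$
Apply (16) to $P_n$, multiply by $n^{2j}$, and sum:
$$c_0\|\partial_\theta^jP\|_0^2\le(\Gamma\partial_\theta^j\mathbb LP,\partial^j_\theta P)+C\|P\|_j\big(\|P\|_{j-1}+\|\mathbb LP\|_{j-1}\big).$$
Both $\Gamma$ and $\mathsf A$ are diagonal, so integration by parts in $\theta$ gives
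$$|(\Gamma\partial_\theta^j(\mathsf AP_\theta),\partial_\theta^jP)|\le C\delta\|P\|_j^2.$$
These three inequalities prove the first estimate. The same integration by parts gives
$$\int\Big|\partial_x\|P\|^2_{H^2_\theta}\Big|\,dx\le C(\|P\|_2+\|H\|_2+|e|)^2,$$
which proves the second.

For existence, project (17) onto the modes $|n|\le N$, with $N\geq\max J$. The estimates are unchanged, and the projected term $\mathsf AP_\theta$ is a bounded perturbation. The method of continuity along $t\mathsf A$, $0\le t\le1$, solves the projected problem. A weak limit as $N\to\infty$ solves (17) and satisfies (18).

The computation for $j=1$ is valid for every solution with $\|P\|_2<\infty$ and $\|H\|_1<\infty$. This gives uniqueness. ∎

### Step 4. Reduction to finite dimensions

The function $\bar p+P(x,\omega t)$ solves the system exactly when $\mathbb LP+\mathsf A(P)P_\theta=H(P)$, where
$$\mathsf A(P)=\omega\big(\Lambda(\bar p+P)-\Lambda(\bar p)\big),\qquad H(P)=G(\bar p+P)-G(\bar p)-KP.$$

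Consider the set of $Q$ with $\|Q\|_2+|Q|_\infty\le C_1|z|$. It is complete in the norm $\|\cdot\|_1$. On it, $|\mathsf A(Q)|_\infty=O(|z|)$ and $\|H(Q)\|_2=O(|z|^2)$.

Map $Q$ to the solution $P$ of (17) with data $\mathsf A(Q)$ and $H(Q)$. For large $C_1$ and small $z$, this map preserves the set. Since $H^1_\theta$ is an algebra,
$$\|(\mathsf A(Q)-\mathsf A(\tilde Q))P_\theta\|_1+\|H(Q)-H(\tilde Q)\|_1\le C|z|\,\|Q-\tilde Q\|_1 .$$
By (18) with $j=1$, the map is a contraction.

The same estimate shows that the fixed point and the numbers $e_n$ are continuous in $(z,\omega,\varepsilon)$. By uniqueness, $(e_n)_{n\in J}$ is equivariant under the action $z_n\mapsto e^{in\theta}z_n$. Moreover,
$$e_n=\Delta_n(in\omega,\varepsilon)z_n+O(|z|^2)\qquad(n\in J).\tag{19}$$

We have $P\in L^\infty_xH^2_\theta$ and $P_x\in L^\infty_xH^1_\theta$. By interpolation, $P$ and $P_\theta$ are continuous, and the equation then gives $P\in C^1$. The bound $\|P\|_1+\|P_x\|_1\le C|z|$ gives $|P|\le C|z|e^{-\alpha|x|}$.

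Suppose that $e_n=0$ for all $n\in J$. Integrating (15) in $x$ and $\theta$ gives
$$e_0\iint dq(\bar p+P)\chi_0\,dx\,d\theta=0.$$
The integral is nonzero for small $z$, so $e_0=0$. We then have a solution of (1), and it depends on $\theta$ if $z\ne0$.

### Step 5. Solving the reduced equations

Let $\Omega=\{|\omega-\omega_*|\le\eta,\ |\varepsilon-\varepsilon_*|\le\eta'\}$, with $\eta'\ll\eta\ll1$. By Step 2, $\Delta_n(in\omega,\varepsilon)$ vanishes in $\Omega$ only at the center. Let $w_n$ be its winding number on $\partial\Omega$.

Consider $\Delta_n$ on the boundary of the box
$$0\le\Re\lambda\le\eta,\qquad|\Im\lambda-n\omega_*|\le n\eta,\qquad|\varepsilon-\varepsilon_*|\le\eta' .$$
It vanishes only at the center of the face $\Re\lambda=0$ and possibly inside the face $\varepsilon=\varepsilon_*+\eta'$. The degrees on the six faces sum to zero. So, for an orientation of $\Omega$ independent of $n$, the number $w_n$ counts the zeros of a holomorphic function on the latter face. Hence $w_n\ge0$.

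The number of zeros in a slice of the box is constant for $\varepsilon\in(\varepsilon_*,\varepsilon_*+\eta']$. The choice of $\omega_*$ therefore gives $w_1>0$.

Now put $z_n=\zeta_n^n$, with $\zeta$ on a small sphere in $\mathbb C^J$. By equivariance, $(e_n)_{n\in J}$ is a section of the bundle $\bigoplus_{n\in J}\mathcal O(n)$ over $\mathbb{CP}^{|J|-1}\times\Omega$. The real rank of this bundle equals the dimension of the base.

Choose a complex coordinate $\xi$ on $\Omega$ compatible with its orientation, and distinct interior points $\xi_n$. By (19), on the boundary our section is homotopic through nonvanishing sections to $(\Delta_n\zeta_n^n)$, and hence to
$$\big((\xi-\xi_n)^{w_n}\zeta_n^n\big)_{n\in J}.$$
This last section is holomorphic. It has exactly one zero for each $n$ with $w_n>0$, where $\xi=\xi_n$ and $\zeta$ lies on the $n$th coordinate axis. Each zero has positive index, and there is at least one because $w_1>0$.

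The relative Euler number is therefore positive, so $(e_n)_{n\in J}$ has a zero. Shrinking $\Omega$ and the sphere gives the required sequence of solutions. ∎

### Proof of Corollary 4

For (3), apply Theorem 3 to the standing profiles of Theorem 1, with parameter $m\in[1,m_1]$ and $m_1$ large.

For (4), the stated profiles are smooth, with $s=\frac12$, $a=\frac34$ and $b=-1$. Theorem 2 gives a smooth $\tau$ for which the profile with $\varepsilon=\frac14$ is unstable. By continuity of $D$ and Hurwitz's theorem, this remains true for a polynomial sufficiently close to $\tau$ in $C^2[-1,1]$. Fix such a polynomial.

As $\varepsilon\to0$, $d\to a/\tau(\frac12)>0$ uniformly on the profile. So weak profiles are stable by Theorem 5(a), and Theorem 3 applies.

Finally, the functions $M_\pm(u)=u\pm u^2/2$ are increasing on $(-1,1)$. Take the usual kinetic entropy
$$\eta=\eta_+(u+v)+\eta_-(u-v),\qquad\eta_\pm'=M_\pm^{-1}.$$
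It is strictly convex on a rectangle containing the equilibria and the profiles. Since $\eta_v$ vanishes at equilibrium and increases with $v$, we have $\eta_vh\le0$. ∎
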